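\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qsf}{\mathbb Q_{\rm sf}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bh}{{\bf h}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\title[Global monomials and bounded ratios]{Linear independence of global monomials\\ by doubling a variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cao's theorem that the global monomials on a positive space are linearly independent. It rests on one observation: doubling a variable increases a subtraction-free function on the positive orthant by at most a constant factor. The proof needs no Newton polytopes, tropical points or valuations, and it quotes no outside result. The same observation yields the global monomial avoidance phenomenon and Cao's polytope criterion for the equality of two global monomials, both in full generality.
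\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster algebras}
A cluster algebra \cite{FZ02} comes with a family of coordinate systems, its {\em clusters}. Each variable of one cluster can be written in any other cluster in two ways: as a subtraction-free rational expression, and as a Laurent polynomial. Products of variables taken from a single cluster are the {\em cluster monomials}.

Fomin and Zelevinsky conjectured that cluster monomials satisfy no linear relation \cite[Conjecture 4.16]{FZ03}. Cerulli Irelli and Labardini-Fragoso \cite{CL12} reduced this to the {\em proper Laurent monomial property}. Categorification then settled the skew-symmetric case \cite{CKLP13}, and scattering diagrams settled the skew-symmetrizable case \cite{GHKK18}. A derivation from the positivity of Laurent coefficients and of denominator vectors is given in \cite[Proposition 6.7]{CL18}.

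Recently Cao \cite{Cao26} discovered that the two kinds of expression mentioned above already force linear independence. His theorem holds on any positive space, so it also covers totally sign-skew-symmetric cluster algebras and those Laurent phenomenon algebras \cite{LP16} whose changes of cluster are subtraction-free. His proof compares Newton polytopes in different charts by means of tropical points; see \cite[Section 4]{PB26} for a related use of Newton polytopes. Our purpose is to prove his results more simply.

\subsection{Positive spaces and main results}
For $\bz=(z_1,\ldots,z_r)$, let $\Qsf(\bz)$ be the set of quotients $F/H$ of non-zero polynomials $F,H\in\mathbb Z_{\geq0}[\bz]$. It is closed under sums, products and quotients. We use the terminology of \cite{Cao26}, which builds on \cite{FG09,CGL23}.

\begin{definition}
A {\em positive space} $\mathbb V=(\mathbb F,\{\bz_t\}_{t\in\mathbb T})$ consists of a rational function field $\mathbb F$ in $r$ variables over $\mathbb Q$ and a non-empty family of $r$-tuples $\bz_t$ of free generators of $\mathbb F$, called {\em charts}, for which $\mathbb F_{>0}\coloneqq\Qsf(\bz_t)$ is independent of $t$.
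\begin{itemize}
\item[(i)] A {\em global monomial} is an element of $\bigcap_{t\in\mathbb T}\mathbb Z[\bz_t^{\pm1}]$ that equals $\bz_t^{\bh}$ for some $t\in\mathbb T$ and $\bh\in\mathbb Z^r$. In particular, it lies in $\mathbb F_{>0}$.
\item[(ii)] An element of $\mathbb F_{>0}$ is {\em bounded} if, written in a chart, it is a bounded function on $\mathbb R_{>0}^r$. The choice of chart is immaterial (Lemma \ref{lem:chart}).
\end{itemize}
\end{definition}

We derive everything from the following statement.

\begin{theorem}[Theorem \ref{thm:ratio}]\label{intro:ratio}
Two global monomials whose ratio is bounded are equal.
\end{theorem}

A Laurent monomial {\em appears} in a Laurent polynomial if its coefficient there is non-zero. It is {\em proper} if at least one of its exponents is negative. The next three statements are the main results of \cite{Cao26}, where the first is named the {\em global monomial avoidance phenomenon}.

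\begin{corollary}[Corollary \ref{cor:avoid}]\label{intro:avoid}
Let $u$ and $v=\bz_t^{\bh}$ be distinct global monomials. Then $v$ does not appear in the expansion of $u$ in the chart $\bz_t$.
\end{corollary}

\begin{theorem}[Theorem \ref{thm:indep}]\label{intro:indep}
On every positive space, the set of global monomials is linearly independent over $\mathbb Z$.
\end{theorem}

The last statement involves two notions that we need nowhere else. The {\em Newton polytope} $\mathsf P_u^t$ is the convex hull of the exponents of the monomials appearing in the expansion of $u$ in $\bz_t$. A {\em tropical point} is a map $\beta\colon\mathbb F_{>0}\to\mathbb R$ with $\beta(fg)=\beta(f)+\beta(g)$ and $\beta(f+g)=\max\{\beta(f),\beta(g)\}$.

\begin{theorem}[Theorem \ref{thm:polytope}]\label{intro:polytope}
For global monomials $u$ and $v$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mathsf P_u^t\subseteq\mathsf P_v^t$ for some $t\in\mathbb T$;
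\item[(b)] $\beta(u)\leq\beta(v)$ for every tropical point $\beta$;
\item[(c)] $\mathsf P_u^t\subseteq\mathsf P_v^t$ for every $t\in\mathbb T$;
\item[(d)] $u=v$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The difficulty in these results is that a subtraction-free Laurent polynomial can have negative coefficients (Example \ref{ex:negative}). In \cite{Cao26} this is handled by identifying tropical evaluation with the support function of the Newton polytope. That route quotes three facts: the Newton polytope of a product is a Minkowski sum, support functions are additive, and a polytope is recovered from its support function. Here all of this is replaced by one induction on the number of terms (Lemma \ref{lem:double}). Linear independence is then reached without Theorem \ref{intro:polytope}.

(ii) Two steps are kept from \cite{Cao26}: passing to a chart in which $v$ is a monomial, and removing a scalar by integrality. The final comparison of coefficients is also as in \cite{Cao26}, and goes back to \cite[Theorem 6.4]{CL12}.

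(iii) The induction in Lemma \ref{lem:double} is the Dedekind--Artin argument for the independence of characters \cite{Art44}, applied to an inequality instead of an equation. The resulting estimate is of a known type, and we do not claim it as new. Bounds for the monomials of a polynomial by the polynomial itself are classical in the theory of differential operators \cite{GV92}. On the positive orthant they are proved, under a non-vanishing condition on the faces of the Newton polytope, in \cite[proof of Theorem 1]{NP13} and \cite[Theorem 8]{Bor20}. Bounded ratios are also a familiar subject in total positivity \cite{SG22}, and evaluation at positive points is applied to Laurent phenomenon algebras with positive Laurent coefficients in \cite{FX26}. Our contribution is to notice that doubling a variable is enough to prove Cao's theorems.
\end{remark}

Section \ref{sec:proofs} contains two lemmas and the proofs of the four statements above. Section \ref{sec:examples} illustrates the lemmas and records the consequences for cluster theory.

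\section{Linear independence of global monomials via bounded ratios}\label{sec:proofs}

\subsection{Subtraction-free functions on the positive orthant}
An element $F/H$ of $\Qsf(\bz)$ has a well-defined value $F(\bp)/H(\bp)>0$ at each $\bp\in\mathbb R_{>0}^r$, and evaluation respects sums, products and quotients. Inequalities between functions are always meant on all of $\mathbb R_{>0}^r$.

\begin{lemma}\label{lem:chart}
On a positive space, the set of values of $f\in\mathbb F_{>0}$ on $\mathbb R_{>0}^r$ is the same in every chart.
\end{lemma}

\begin{proof}
Let $\bz_s,\bz_t$ be charts and $\bp\in\mathbb R_{>0}^r$. The entries of $\bz_t$ lie in $\Qsf(\bz_s)$, so their values at $\bz_s=\bp$ form a point ${\bf q}\in\mathbb R_{>0}^r$. Since $f$ is subtraction-free in $\bz_t$, its value at $\bz_s=\bp$ equals its value at $\bz_t={\bf q}$. This gives one inclusion, and the other follows by symmetry.
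\end{proof}

\begin{lemma}\label{lem:double}
Let $f\in\mathbb Q[\bz^{\pm1}]$ and $g\in\Qsf(\bz)$. If $f/g$ is bounded on $\mathbb R_{>0}^r$, then so is $\bz^{\bh}/g$ for every monomial $\bz^{\bh}$ appearing in $f$.
\end{lemma}

\begin{proof}
Let $D_i$ be the substitution $z_i\mapsto2z_i$. Write $g=F/H$ with $F,H\in\mathbb Z_{\geq0}[\bz]$, and put $d=\deg F$. Then $D_iF\leq2^dF$ and $D_iH\geq H$, so $D_ig\leq 2^dg$. Hence
\begin{equation}\label{eq:double}
|f|\leq Cg\quad\Longrightarrow\quad |D_if|\leq C\,D_ig\leq 2^dCg.
\end{equation}

We use induction on the number of terms of $f=\sum c_{\ba}\bz^{\ba}$. If $\bz^{\bh}$ is the only monomial appearing, there is nothing to prove. Otherwise let $\bz^{\bf k}$ be another one, and choose $i$ with $k_i\neq h_i$. Then
\[
f'\coloneqq D_if-2^{k_i}f=\sum_{\ba}(2^{a_i}-2^{k_i})\,c_{\ba}\bz^{\ba}
\]
has fewer terms than $f$, and $\bz^{\bh}$ still appears in it. By \eqref{eq:double}, $f'/g$ is bounded, so the induction hypothesis applies to $f'$.
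\end{proof}

\subsection{Proofs of the main results}
Fix a positive space $\mathbb V=(\mathbb F,\{\bz_t\}_{t\in\mathbb T})$.

\begin{theorem}\label{thm:ratio}
If $u$ and $v$ are global monomials and $u/v$ is bounded, then $u=v$.
\end{theorem}

\begin{proof}
In a chart where $v$ is a monomial, $u/v$ is a Laurent polynomial over $\mathbb Z$, and it is bounded by Lemma \ref{lem:chart}. By Lemma \ref{lem:double} with $g=1$, each monomial appearing in it is bounded. The only Laurent monomial bounded on $\mathbb R_{>0}^r$ is $1$, so $u/v$ is an integer $c$, and $c>0$ because $u/v\in\mathbb F_{>0}$. In a chart where $u$ is a monomial, $1/c=v/u$ is a Laurent polynomial over $\mathbb Z$. Therefore $c=1$.
\end{proof}

\begin{corollary}\label{cor:avoid}
Let $u$ be a global monomial and $\bz_t$ a chart.
\begin{itemize}
\item[(i)] If a global monomial $v=\bz_t^{\bh}$ appears in the expansion of $u$ in $\bz_t$, then $u=v$.
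\item[(ii)] Suppose that all $\bz_t^{\bh}$ with $\bh\in\mathbb Z_{\geq0}^r$ are global monomials, and that $u$ is not one of them. Then only proper monomials appear in the expansion of $u$ in $\bz_t$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), Lemma \ref{lem:double} with $f=g=u$ shows that $v/u$ is bounded, and Theorem \ref{thm:ratio} gives $v=u$. Part (ii) is (i) applied to each $\bh\in\mathbb Z_{\geq0}^r$.
\end{proof}

\begin{theorem}\label{thm:indep}
The set of global monomials on $\mathbb V$ is linearly independent over $\mathbb Z$.
\end{theorem}

\begin{proof}
Let $\sum_j c_ju_j=0$ be a relation among distinct global monomials. Fix $i$, and expand the relation in a chart where $u_i$ is a monomial. By Corollary \ref{cor:avoid}(i), this monomial appears in no $u_j$ with $j\neq i$. Its coefficient in the sum is thus $c_i$, so $c_i=0$.
\end{proof}

This completes the proof of linear independence. The polytope criterion is a further consequence of Theorem \ref{thm:ratio}.

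\begin{theorem}\label{thm:polytope}
For global monomials $u$ and $v$, conditions {\rm(a)--(d)} of Theorem \ref{intro:polytope} are equivalent.
\end{theorem}

\begin{proof}
The implications (d)$\Rightarrow$(c)$\Rightarrow$(a) and (d)$\Rightarrow$(b) are trivial. By Theorem \ref{thm:ratio}, it is enough to show that each of (a) and (b) makes $u/v$ bounded.

Assume (a), and work in the chart $\bz=\bz_t$ given there. Let $\bz^{{\bf b}_1},\ldots,\bz^{{\bf b}_m}$ be the monomials appearing in $v$. Lemma \ref{lem:double} with $f=g=v$ gives a constant $C$ with $\bz^{{\bf b}_j}\leq Cv$ for all $j$. If $\bz^{\ba}$ appears in $u$, then $\ba=\sum_j\lambda_j{\bf b}_j$ with $\lambda_j\geq0$ and $\sum_j\lambda_j=1$, so
\[
\bz^{\ba}=\prod_j(\bz^{{\bf b}_j})^{\lambda_j}\leq Cv.
\]
Summing over the terms of $u$ shows that $u/v$ is bounded.

Assume (b), and work in any chart $\bz$. Fix $\bp\in\mathbb R_{>0}^r$. For $0\neq F\in\mathbb Z_{\geq0}[\bz]$, let $N(F)$ be the largest value at $\bp$ of a monomial $\bz^{\ba}$ appearing in $F$. No terms cancel in sums or products of such polynomials, so $N(FH)=N(F)N(H)$ and $N(F+H)=\max\{N(F),N(H)\}$. Thus $F/H\mapsto\log N(F)-\log N(H)$ is a well-defined tropical point. Now write $u/v=F/H$ with $F,H\in\mathbb Z_{\geq0}[\bz]$ chosen independently of $\bp$. Condition (b) gives $N(F)\leq N(H)$. With $C=F(1,\ldots,1)$, we obtain
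\[
F(\bp)\leq C\,N(F)\leq C\,N(H)\leq C\,H(\bp).
\]
Since $\bp$ was arbitrary, $u/v\leq C$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Two examples in dimension two}
The first example shows Lemma \ref{lem:double} at work on a negative coefficient. The second shows why Lemma \ref{lem:chart} is needed.

\begin{example}\label{ex:negative}
Let $f(x)=1-x+x^2=(1+x^3)/(1+x)$ and $y'=f(x)/y$. The charts $(x,y)$ and $(x,y')$ form a positive space. On it, $y'$ is a global monomial whose expansion in $(x,y)$ contains the term $-x/y$. Two steps of the induction in Lemma \ref{lem:double} remove the other terms and give
\[
2x=f(4x)-5f(2x)+4f(x).
\]
As $0<f(2x)\leq8f(x)$ for $x>0$, it follows that $x/y\leq34\,y'$.
\end{example}

\begin{example}
Consider the coordinate systems $(x,y)$ and $(x,w)$ with $w=x+y$. Each of $x,y,w$ is a monomial in one system and a polynomial in both, yet the three are linearly dependent. These systems do not form a positive space, because $y=w-x$ is not subtraction-free. Accordingly Lemma \ref{lem:chart} fails: $x/w$ is bounded in the first system and unbounded in the second.
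\end{example}

\subsection{Positive spaces from cluster theory}
We finish with the applications found in \cite[Section 3]{Cao26}, to which we refer for the definitions. Clusters here include their frozen variables.

A mutation in a totally sign-skew-symmetric cluster algebra replaces one variable $x_k$ by $x_k'$, where $x_kx_k'$ is a sum of two monomials in the remaining variables. This change is subtraction-free in both directions, so the clusters are the charts of a positive space. For a Laurent phenomenon algebra, we take this last property as a hypothesis. In both settings, the Laurent phenomenon states that every cluster variable lies in $\mathbb Z[{\bf x}_t^{\pm1}]$ for every cluster ${\bf x}_t$; see \cite[Theorem 3.1]{FZ02} and \cite[Theorem 5.1]{LP16}.

\begin{corollary}[\cite{Cao26}]
Let $\mathcal A$ be a totally sign-skew-symmetric cluster algebra, or a Laurent phenomenon algebra whose clusters form a positive space.
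\begin{itemize}
\item[(i)] If a cluster monomial is not a product of variables of the cluster ${\bf x}_t$, then only proper monomials appear in its expansion in ${\bf x}_t$.
\item[(ii)] The set of cluster monomials of $\mathcal A$ is linearly independent over $\mathbb Z$.
\end{itemize}
\end{corollary}

\begin{proof}
The Laurent phenomenon makes every cluster monomial a global monomial. Apply Corollary \ref{cor:avoid}(ii) and Theorem \ref{thm:indep}.
\end{proof}

Mutations of $Y$-seeds are also subtraction-free in both directions, so the results of Section \ref{sec:proofs} hold for the global monomials of any $Y$-pattern as well.

\end{document}
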